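\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarknu}[theorem]{Remark}

\def\coef#1{\left\langle#1\right\rangle}
\def\Cat{\operatorname{Cat}}
\def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}
\def\Iso{\operatorname{Iso}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Om{\Omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title[Subgroup numbers modulo prime powers]{The mod-$p^k$ behaviour of
the subgroup numbers of virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

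\begin{abstract}
We prove that, for every finitely generated virtually free group and every
prime $p$, the generating function for the subgroup numbers, reduced modulo
any power of $p$, is a polynomial of bounded degree in one fixed algebraic
series. In particular, the subgroup numbers are $p$-automatic modulo every
power of $p$. We make this explicit for Hecke groups and their lifts, prove
three conjectures of Kauers, Krattenthaler and M\"uller, and determine the
optimal degree in their theorem on the modular group.
\end{abstract}
\maketitle

\section{Introduction}

For a finitely generated group $\Ga$, let $s_n(\Ga)$ be the number of its
subgroups of index $n$, and put $S_\Ga(z)=\sum_{n\ge1}s_n(\Ga)z^n$.
Interest in the arithmetic of these numbers goes back to a discovery of
Stothers \cite{St}: {\it $s_n(PSL_2(\Z))$ is odd precisely for $n=2^k-3$ and
$n=2^{k+1}-6$, where $k\ge2$.} M\"uller \cite{MuHecke} determined the parity
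patterns of the Hecke groups $\mathfrak H(q)=C_2*C_q$. For odd primes $q$,
Krattenthaler and M\"uller \cite{KMlift} did the same for the lifts
$$
\Ga_m(q)=C_{2m}\underset{C_m}{*}C_{qm},\qquad m\ge1.
$$
Results modulo a prime for further classes of groups can be found in
\cite{CM,KMDwork,MuFree}, and M\"uller and Schlage-Puchta \cite{MSP} treated
$PSL_2(\Z)\cong\mathfrak H(3)$ modulo $8$.

Kauers, Krattenthaler and M\"uller \cite{KKM} reached arbitrary powers of $2$,
working with the series
\begin{equation}\label{eq:Phih}
\Phi_h(z)=\sum_{n\ge0}z^{2^{nh}/(2^h-1)},\qquad
\Phi(z)=\Phi_1(z)=\sum_{n\ge0}z^{2^n}.
\end{equation}
By a {\it polynomial in $\Phi_h(z)$} we always mean one whose coefficients are
integral Laurent polynomials in $z^{1/(2^h-1)}$. Their Theorem~21 states that,
modulo $2^{3\cdot2^\al}$, the series $S_{PSL_2(\Z)}(z)$ is a polynomial in
$\Phi(z)$ of degree at most $2^{\al+2}-1$. Their Theorem~36 is an analogue for
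$\mathfrak H(5)$. They conjecture corresponding results for
$SL_2(\Z)\cong\Ga_2(3)$, which they handle modulo $16$, and for
$\mathfrak H(q)$ with $q$ any Fermat prime \cite[Conjectures~29 and~38]{KKM}.

Since then, Krattenthaler and M\"uller have settled the behaviour of the
numbers of {\it free} subgroups, for all finitely generated virtually free
groups and all prime powers \cite{KMper,KMnon}. These numbers are either
ultimately periodic, or their generating function is a polynomial of bounded
degree in an algebraic series. That work starts from the fact that
torsion-free actions are counted by a hypergeometric term. No such formula is
available for arbitrary actions, and we know of no comparable result for
$s_n(\Ga)$.

The present paper supplies one. {\it If $\Ga$ is any finitely generated
virtually free group and $p$ is any prime, then there is an algebraic series
$Y(z)$ such that, modulo every power of $p$, the series $S_\Ga(z)$ is a
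polynomial in $Y(z)$ with rational functions as coefficients. The degree is
bounded, and the denominators are powers of one fixed polynomial}
(Theorem~\ref{thm:main}). Consequently, $s_n(\Ga)$ modulo $p^\ga$ is computed
by a finite automaton from the $p$-ary digits of $n$. As an illustration, let
$C(z)=\sum_{n\ge0}\Cat_nz^n$ be the generating function for the Catalan
numbers. For every $\ga$, there are rational functions $a(z)$ and $b(z)$ with
\begin{equation}\label{eq:PSL}
S_{PSL_2(\Z)}(z)=\begin{cases}
a(z)+b(z)\,C(z)&\text{if }p=2,3,\\
a(z)+b(z)\sqrt{1-4z^3-4z^4}&\text{if }p\ge5,
\end{cases}
\qquad\text{modulo }p^\ga.
\end{equation}

We now describe the individual sections. Section~\ref{sec:Phi} deals with
polynomial relations for series such as $\Phi(z)$ modulo prime powers.
Theorem~\ref{thm:minpol} determines their least degree, as conjectured in
\cite[Conjecture~4]{KKM} for $p=2$ and in \cite[Conjecture~4]{KMp} for all $p$.

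Our method is presented in Section~\ref{sec:method}. Instead of a differential
equation for $S_\Ga(z)$, it uses a linear functional on a polynomial ring, one
of whose values is $S_\Ga(z)$. Modulo $N$, this functional is multiplicative
with respect to $N$-th powers, and this turns infinitely many relations between
its values into a finite algebraic system. Section~\ref{sec:vf} constructs the
functional for a virtually free group. Two classical ideas enter here: formal
Gaussian integrals with their Schwinger--Dyson equations (cf.\ \cite{BIZ}),
and the $p$-curvature of a connection (cf.\ \cite{Katz}).

In Section~\ref{sec:lift}, we treat all lifts $\Ga_m(q)$ with $q$ a Fermat
prime, modulo all powers of $2$. Theorem~\ref{thm:lift} contains
Conjectures~29 and~38 of \cite{KKM}, the latter with a smaller degree. It also
shows that $S_{\Ga_3(3)}(z)$ is a polynomial in $\Phi(z)$ modulo $16$, contrary
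to \cite[Remark~32]{KKM}; see Remark~\ref{rem:Ga3}. Section~\ref{sec:non} shows
that our hypotheses on $q$ and $m$ are needed. In Section~\ref{sec:PSL}, we
prove that, for $PSL_2(\Z)$ and $SL_2(\Z)$, the least possible degree in
$\Phi(z)$ modulo $2^\ga$ is exactly $\ga$. For $q\ge5$, we obtain only an upper
bound for the degree. Finally, Section~\ref{sec:odd} identifies $Y(z)$ for all
Hecke groups and all primes.

\section{The $p$-power series}
\label{sec:Phi}

Throughout, $p$ is a prime and $\ga$ a positive integer. Congruences between
series are meant coefficientwise, and a bar denotes reduction modulo $p$.
A series with integer coefficients is called {\it algebraic} if it is algebraic
over $\mathbb Q(z)$.

Fix a power $Q=p^h$ with $h\ge1$, and let
$$
\Psi(w)=\sum_{n\ge0}w^{Q^n},\qquad R=\Z[w,w^{-1}].
$$
For $p=2$ and $z=w^{Q-1}$, we have $\Psi(w)=\Phi_h(z)$. Given $P\in R[t]$,
write $\widehat P=P(w,\Psi(w))$ and $P^\sigma=P(w^Q,t-w)$. Since
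$\Psi(w^Q)=\Psi(w)-w$, we have $\widehat{P^\sigma}(w)=\widehat P(w^Q)$.
Moreover, $P^\sigma$ and $P$ have the same degree in $t$. The following lemma
is an instance of the Fermat quotient operator of \cite{Joyal}.

\begin{lemma}\label{lem:delta}
If $p^b$ divides $\widehat P$, and $P^*=P^Q-p^{(Q-1)b}P^\sigma$, then
$p^{Qb+1}$ divides $\widehat{P^*}$.
\end{lemma}

\begin{proof}
With $\widehat P=p^bX(w)$, we have
$\widehat{P^*}=p^{Qb}\big(X(w)^Q-X(w^Q)\big)$.
\end{proof}

\begin{theorem}\label{thm:minpol}
Among the polynomials $A\in\Z[z,t]$ which are monic in $t$ and satisfy
$A\big(z,\sum_{n\ge0}z^{p^n}\big)=0$ modulo $p^\ga$, the least degree in $t$ is
the least $d$ with $v_p(d!)\ge\ga$.
\end{theorem}

\begin{proof}
By \cite[Lemma~1]{KMp}, the degree $d$ of any such polynomial satisfies
$v_p(d!)\ge\ga$. For the converse, take $Q=p$ and $w=z$, and define
$$
A_0=t,\qquad A_{n+1}(z,t)=A_n(z,t)^p-p^{p^n-1}A_n(z^p,t-z).
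$$
Then $A_n$ is monic of degree $p^n$. By Lemma~\ref{lem:delta} and induction,
$p^{e_n}$ divides $\widehat{A_n}$, where $e_n=(p^n-1)/(p-1)$. Let
$d=\sum d_np^n$ be the $p$-ary expansion of $d$. As in \cite[Remark~5]{KMp},
the product $\prod A_n^{d_n}$ is monic of degree $d$, and its value is divisible
by $p$ to the power $\sum d_ne_n=v_p(d!)$.
\end{proof}

Let $f(z)\in\Z[[z]]$ be the Fu\ss--Catalan series defined by
\begin{equation}\label{eq:f}
f(z)=1+zf(z)^Q.
\end{equation}
For $p=2$, it is shown in \cite[Theorem~33]{KKM} that $f(z)$ is a polynomial in
$\Phi_h(z)$ modulo every power of $2$. We need better control of the degree.

\begin{proposition}\label{prop:deg}
Let $z=w^{Q-1}$. Modulo $p^\ga$, every $R$-linear combination of
$1,f(z),\dots,f(z)^{Q-1}$ is a polynomial in $\Psi(w)$ of degree at most
$(Q-1)\ga$ with coefficients in $R$.
\end{proposition}

\begin{proof}
Call $P\in R[t]$ {\it $j$-small\/} if, for some $b\ge0$,
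$$
p^b\mid\widehat P\qquad\text{and}\qquad \deg_tP\le j+(Q-1)b.
$$
Let $\mathcal U_j$ be the set of finite sums of series $\widehat P$ with $P$
being $j$-small. These sets form an increasing chain of $R$-modules, with
$\mathcal U_i\mathcal U_j\subseteq\mathcal U_{i+j}$ and
$p\,\mathcal U_Q\subseteq\mathcal U_1$.

We claim that $\mathcal U_1$ is closed under taking $Q$-th powers. If $P$ is
$1$-small, then so is $P^\sigma$. So is $P^*$, by Lemma~\ref{lem:delta} and the
identity $Q(1+(Q-1)b)=1+(Q-1)(Qb+1)$. Hence $\widehat P^{\,Q}\in\mathcal U_1$.
For sums, we use $(\sum X_i)^Q\in\sum X_i^Q+p\,\mathcal U_Q$, which is valid for
$X_i\in\mathcal U_1$. This proves the claim.

The series $Z=wf(z)$ satisfies $Z=w+Z^Q$. Modulo $p$, this equation has only one
solution in $w\F_p[[w]]$, namely $\overline\Psi$. Put $Z_1=\Psi$ and
$Z_{k+1}=w+Z_k^Q$. By induction, $Z_k\in\mathcal U_1$ and $Z=Z_k$ modulo $p^k$.
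Our linear combination therefore agrees modulo $p^\ga$ with an element of
$\mathcal U_{Q-1}$. In the latter, we may discard the summands with $b\ge\ga$.
The others have degree at most $(Q-1)+(Q-1)(\ga-1)$.
\end{proof}

\section{The method}
\label{sec:method}

Let $x=(x_1,\dots,x_k)$ be variables and $\partial_j=\partial/\partial x_j$.
We consider operators
\begin{equation}\label{eq:D}
D_i=x_i-\sum_{j=1}^kc_{ij}(z)\,\partial_j-z\,g_i(z,x),\qquad 1\le i\le k,
\end{equation}
with $c_{ij}\in\Z[z]$ and $g_i\in\Z[z,x]$. For a ring $\La$ containing $z$, we
write $\D(\La)=\sum_iD_i\La[x]$. A {\it moment functional\/} for \eqref{eq:D} is
a $\Z[z]$-linear map $E:\Z[z,x]\to\mathbb Q[[z]]$ with $E(1)=1$ which vanishes
on $\D(\Z[z])$. We fix such a functional.

The identity
$x_ix^\al=D_ix^\al+\sum_jc_{ij}\partial_jx^\al+zg_ix^\al$ and induction on the
degree in $x$ show that
\begin{equation}\label{eq:dec}
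\Z[z,x]=\Z+\D(\Z[z])+z\,\Z[z,x].
\end{equation}
Thus every value $E(F)$ has the form $\kappa+zE(F_1)$ with $\kappa\in\Z$ and
$F_1\in\Z[z,x]$. By iteration, $E$ takes its values in $\Z[[z]]$. We extend $E$
linearly to $\Z((z))[x]$, and denote its reduction to $\F_p((z))[x]$ by
$\overline E$. The next lemma is the key to the method.

\begin{lemma}\label{lem:fac}
Let $N\ge2$, and let $a\in\Z((z))[x]$ satisfy $\partial_ja=0$ modulo $N$ for all
$j$. Then, for all $F\in\Z((z))[x]$,
$$
E(aF)=E(a)E(F)\quad\text{\em modulo }N.
$$
\end{lemma}

\begin{proof}
By linearity, we may assume that $a\in\Z[[z]][x]$ and $F\in\Z[z,x]$. Consider the
$\Z[z]$-linear map $F\mapsto E(aF)-E(a)E(F)$ with values in $(\Z/N\Z)[[z]]$. It
vanishes at $1$. It also vanishes on $\D(\Z[z])$, because multiplication by $a$
commutes with the $D_i$ modulo $N$. By \eqref{eq:dec}, its image $\mathcal M$
satisfies $\mathcal M\subseteq z\mathcal M$. Hence $\mathcal M=0$.
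\end{proof}

Let $\La_0\subseteq\F_p[[z]]$ be the $\F_p[z]$-algebra generated by all the series
$\overline E(x^\al)$, and put
$$
\xi_j=\overline E(x_j^p),\qquad L=\F_p(z,\xi_1,\dots,\xi_k).
$$

\begin{lemma}\label{lem:alg}
There are algebraic series $U_1,\dots,U_s\in\Z[[z]]$ such that
$\La_0=\F_p[z,\overline U_1,\dots,\overline U_s]$. The field of fractions of
$\La_0$ is $L$.
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_s$ be the monomials $x^\al$ with all $\al_j<p$, together with
$x_1^p,\dots,x_k^p$. Put $u_l=\overline E(F_l)$. By Lemma~\ref{lem:fac},
\begin{equation}\label{eq:red}
\overline E(x^{p\be+\al})=\xi^\be\,\overline E(x^\al).
\end{equation}
Hence the $u_l$ generate $\La_0$. Applying \eqref{eq:dec} to $F_l$ and then using
\eqref{eq:red}, we obtain a system
\begin{equation}\label{eq:sys}
u_l=\kappa_l+zR_l(z,u_1,\dots,u_s),\qquad 1\le l\le s,
\end{equation}
with integers $\kappa_l$ and integral polynomials $R_l$. Comparison of
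coefficients shows that \eqref{eq:sys} has a unique power series solution, both
over $\F_p$ and over $\Z$. The solution $(U_l)$ over $\Z$ therefore reduces to
$(u_l)$. The Jacobian determinant of the system at $(U_l)$ has constant term $1$,
so it is non-zero. By the Jacobian criterion
\cite[Ch.~VIII, Prop.~5.3]{Lang}, the $U_l$ are algebraic.

Finally, by \eqref{eq:red}, the equations for the $\overline E(x^\al)$ with all
$\al_j<p$ are linear in these unknowns, with coefficients in $L$. Their
determinant again has constant term $1$. Hence $\La_0\subseteq L$.
\end{proof}

We next pass from the modulus $p$ to the modulus $p^\ga$. Note that the
hypothesis of the following lemma involves only characteristic $p$.

\begin{lemma}\label{lem:lift}
Let $\La$ be a subring of $\Z((z))$ containing $z$, with image $\overline\La$ in
$\F_p((z))$. Suppose that $a\in\overline\La[x_1^p,\dots,x_k^p]$ satisfies
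$\overline E(a)=1$, and that for every $F\in\overline\La[x]$ there is
$\la\in\overline\La$ with $a\,(F-\la)\in\D(\overline\La)$. Then, for all $\ga$ and
all $F\in\La[x]$, the series $E(F)$ agrees modulo $p^\ga$ with an element of
$\La$.
\end{lemma}

\begin{proof}
Put $N=p^\ga$, lift $a$ to $\tilde a\in\La[x]$, and let $A=\tilde a^{N^2}$.
Lemma~\ref{lem:fac} for the modulus $p$ gives $E(\tilde a^N)=1$ modulo $p$. The
same lemma for the modulus $N$ then gives $E(A)=E(\tilde a^N)^N=1$ modulo $N$.
Therefore
\begin{equation}\label{eq:A}
E(AF)=E(F)\quad\text{modulo }N\qquad\text{for all }F.
\end{equation}
Let $\mathfrak a=\La\cap p\Z((z))$ and $F\in\La[x]$. The set $\D(\overline\La)$ is
stable under multiplication by $a$. So, by hypothesis, there is $\la\in\La$ with
$A(F-\la)\in\D(\La)+\mathfrak a[x]$. We apply $E$ and use \eqref{eq:A}. Modulo
$N$, the $\La$-module $\mathcal M=E(\La[x])$ is then seen to satisfy
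$\mathcal M\subseteq\La+\mathfrak a\mathcal M$. Iteration yields
$\mathcal M\subseteq\La+\mathfrak a^\ga\mathcal M$, and $\mathfrak a^\ga$
vanishes modulo $N$.
\end{proof}

We call $\Delta\in\Z[z]$ {\it normalised\/} if its lowest non-zero coefficient is
$1$. In this case, $1/\Delta\in\Z((z))$.

\begin{theorem}\label{thm:method}
Let $Y\in\Z[[z]]$ be algebraic of degree $r$, and suppose that
$L\subseteq\F_p(z,\overline Y)$. Then there is a non-zero $\Delta_0\in\F_p[z]$
with the following property. If $\Delta$ is normalised and
$\Delta_0\mid\overline\Delta$, then, for all $\ga$ and all $F\in\Z[z,x]$, the
series $E(F)$ agrees modulo $p^\ga$ with a polynomial in $Y$ of degree less than
$r$ with coefficients in $\Z[z,1/\Delta]$.
\end{theorem}

\begin{proof}
The ring $\mathcal A=\La_0[x_1^p,\dots,x_k^p]$ is Noetherian by
Lemma~\ref{lem:alg}. The operators $D_i$ on $\La_0[x]$ are $\mathcal A$-linear,
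so $M=\La_0[x]/\D(\La_0)$ is a finitely generated $\mathcal A$-module. Let $K$ be
the kernel of the induced map $\overline E:M\to\La_0$. By Lemma~\ref{lem:fac}, it
is an $\mathcal A$-submodule, and hence it is finitely generated.

By \eqref{eq:dec}, any $F\in K$ can be written as $\la+zF_1$ with $\la\in\La_0$
and $F_1\in M$. Applying $\overline E$, we get $\la=-z\overline E(F_1)$. Thus
$F=z\big(F_1-\overline E(F_1)\big)$, and so $K=zK$. By Nakayama's lemma, some
$a_0\in1+z\mathcal A$ annihilates $K$. This means that
\begin{equation}\label{eq:a0}
a_0\big(x^\al-\overline E(x^\al)\big)\in\D(\La_0)\qquad\text{for all }\al.
\end{equation}
The series $\de=\overline E(a_0)\in\La_0$ has constant term $1$, so that
$\de\ne0$.

Let $P\in\Z[z,t]$ be a polynomial of degree $r$ in $t$, not divisible by $p$, with
$P(z,Y)=0$. Then $\overline Y$ is a root of $\overline P\ne0$, and
$\F_p(z,\overline Y)=\F_p(z)[\overline Y]$. We may therefore choose $\Delta_0$ so
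that $\F_p[z,1/\Delta_0,\overline Y]$ contains $\La_0$ and $1/\de$. We also take
$\Delta_0$ to be a multiple of the leading coefficient of $\overline P$ with
respect to $t$.

Put $R_\Delta=\Z[z,1/\Delta]$ and $\La=R_\Delta[Y]$. By \eqref{eq:a0},
Lemma~\ref{lem:lift} applies with $a=a_0/\de$. So $E(F)$ lies in $\La$ modulo
$p^\ga$. Finally, the leading coefficient of $\overline P$ is a unit of
$R_\Delta/pR_\Delta$. Division with remainder gives
$\La=\sum_{j<r}R_\Delta Y^j+p\La$, and by iteration we may replace $p\La$ by
$p^\ga\La$.
\end{proof}

\section{Subgroup numbers for virtually free groups}
\label{sec:vf}

Let $h_n=|\Hom(\Ga,S_n)|$ and $H(z)=\sum_{n\ge0}h_nz^n/n!$. Decomposition of an
action into orbits gives the well-known relation (cf.\ \cite{Dey})
\begin{equation}\label{eq:Dey}
S_\Ga(z)=zH'(z)/H(z).
\end{equation}
A finitely generated virtually free group is the fundamental group of a finite
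connected graph of finite groups \cite{KPS}; see \cite{Serre} for this notion.
As in \cite{Mu91,SP}, we use this decomposition to count actions.

\begin{theorem}\label{thm:main}
Let $\Ga$ be a finitely generated virtually free group, and let $p$ be a prime.
Then there are an algebraic series $Y\in\Z[[z]]$, a normalised polynomial
$\Delta\in\Z[z]$ and an integer $r$ such that, for every $\ga$, the series
$S_\Ga(z)$ agrees modulo $p^\ga$ with a polynomial in $Y(z)$ of degree less than
$r$ with coefficients in $\Z[z,1/\Delta]$.
\end{theorem}

\begin{proof}
Write $\Ga$ as the fundamental group of a graph of finite groups with $\nu$
vertices, and fix a vertex $v_0$. Orient the edges, so that each edge group $G_e$
is embedded in the vertex groups $G_{o(e)}$ and $G_{t(e)}$.

Consider the tuples consisting of an action of each $G_v$ on $\{1,\dots,n\}$ and,
for each edge $e$, a permutation $\tau_e$ which intertwines the two resulting
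actions of $G_e$. Homomorphisms $\Ga\to S_n$ correspond to the tuples with
$\tau_e=1$ on a fixed spanning tree. Relabelling the points at the vertices
$v\ne v_0$ defines a free action of $S_n^{\nu-1}$ on all tuples, and each orbit
contains exactly one tuple of this special kind. A $G_v$-set $X$ of size $n$ is
realised by $n!/|\Aut X|$ actions. Hence
\begin{equation}\label{eq:hn}
\frac{h_n}{n!}=\sum_{(X_v)}
\frac{\prod_e|\Iso_{G_e}(X_{o(e)},X_{t(e)})|}{\prod_v|\Aut X_v|},
\end{equation}
where each $X_v$ runs through the isomorphism types of $G_v$-sets of size $n$.

\medskip
We now construct a moment functional. For each edge $e$ and each isomorphism type
$K$ of transitive $G_e$-sets, introduce two variables $x_i$, indexed by
$i=(e,K,+)$ and $i=(e,K,-)$. Let $i\mapsto i^*$ reverse the sign, and put
$c_i=|\Aut K|$. To a finite $G_v$-set $X$ we attach a monomial $x^X$, as follows.
If $o(e)=v$, the exponent of $x_{(e,K,+)}$ is the number of $G_e$-orbits of type
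$K$ in $X$. If $t(e)=v$, the exponent of $x_{(e,K,-)}$ is the corresponding number
for the embedding of $G_e$ in $G_{t(e)}$. All other exponents are zero. Put
$$
V=\sum_v\sum_\Om\frac{w^{|\Om|}x^\Om}{|\Aut\Om|},\qquad
V_0=\sum_{\Om\text{ at }v_0}\frac{|\Om|\,w^{|\Om|}x^\Om}{|\Aut\Om|},
$$
where $\Om$ runs through the types of transitive $G_v$-sets, respectively
$G_{v_0}$-sets. Then $\exp V$ is the sum of
$\prod_vw^{|X_v|}x^{X_v}/|\Aut X_v|$ over all tuples $(X_v)$ of types of finite
$G_v$-sets.

Define a linear map $\W:\mathbb Q[x]\to\mathbb Q$ by
$$
\W(x^\al)=\prod_{\{i,i^*\}}\al_i!\,c_i^{\al_i}
\quad\text{if $\al_i=\al_{i^*}$ for all $i$},
$$
and $\W(x^\al)=0$ otherwise. Apply it coefficientwise to series in $w$. A check
on monomials shows that
\begin{equation}\label{eq:Wick}
\W(x_iF)=c_i\W(\partial_{i^*}F).
\end{equation}
Moreover, $\W\big(\prod_vx^{X_v}\big)$ is the numerator in \eqref{eq:hn}. As the
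graph is connected, it vanishes unless all $X_v$ have the same size. Thus
$$
\W(\exp V)=H(w^\nu),\qquad \W(V_0\exp V)=w^\nu H'(w^\nu).
$$
Put $E(F)=\W(F\exp V)/\W(\exp V)$. By \eqref{eq:Dey}, we have
$S_\Ga(w^\nu)=E(V_0)$. By \eqref{eq:Wick}, the map $E$ vanishes on the images of
the operators
$$
D_i=x_i-c_i\partial_{i^*}-c_i\,(\partial_{i^*}V).
$$

It remains to check integrality. The group $\Aut\Om$ acts freely on $\Om$, so
$V_0\in\Z[w,x]$. Next, $c_i$ times the exponent of $x_{i^*}$ in $x^\Om$ is either
zero or the number of $G_e$-embeddings of $K$ in $\Om$. The group $\Aut\Om$ acts
freely on these embeddings as well. Hence $c_i\,\partial_{i^*}V\in w\Z[w,x]$, and
$E$ is a moment functional, with $w$ in the role of $z$.

\medskip
Finally, we return to the variable $z=w^\nu$. Write the series of
Lemma~\ref{lem:alg} as $U_l(w)=\sum_{j=0}^{\nu-1}w^jU_{l,j}(z)$. Averaging over
$\nu$-th roots of unity shows that the $U_{l,j}\in\Z[[z]]$ are algebraic. Their
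reductions generate a finite extension of $\F_p(z)$ inside $\F_p((z))$. It is
separable, since $z$ is not a $p$-th power in $\F_p((z))$. So it has a primitive
element which is an $\F_p[z]$-linear combination of the $\overline U_{l,j}$. We
lift this element to a $\Z[z]$-linear combination $Y(z)$ of the $U_{l,j}$. Then
$Y$ is algebraic, and $L\subseteq\F_p(w,\overline Y(w^\nu))$.

Apply Theorem~\ref{thm:method} to $Y(w^\nu)$. Since $\F_p[w]$ is integral over
$\F_p[w^\nu]$, there is a normalised $\Delta(z)$ such that $\Delta_0(w)$ divides
$\overline\Delta(w^\nu)$. For an $r$ independent of $\ga$, we obtain
$$
S_\Ga(w^\nu)=\Delta(w^\nu)^{-\ell}\sum_{j<r}a_j(w)\,Y(w^\nu)^j
\quad\text{modulo }p^\ga,
$$
with some $\ell\ge0$ and $a_j\in\Z[w]$. Retaining only the exponents of $w$ which
are divisible by $\nu$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:auto}
Let $\Ga$ be a finitely generated virtually free group. For every $N\ge2$, the
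series $S_\Ga(z)$ agrees modulo $N$ with an algebraic series in $\Z[[z]]$. For
every prime power $p^\ga$, the sequence $(s_n(\Ga)\bmod p^\ga)_{n\ge1}$ is
$p$-automatic.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} provides an algebraic Laurent series which agrees with
$S_\Ga(z)$ modulo $p^\ga$, and we may delete its terms with negative exponent.
The Chinese remainder theorem now gives the first assertion. The second follows
from the theorem of Denef and Lipshitz \cite{DL} that the coefficients of an
algebraic series in $\Z_p[[z]]$ are $p$-automatic modulo $p^\ga$.
\end{proof}

The corollary does not hold for all finitely generated groups. For example,
$s_n(\Z^2)$ is the sum of the divisors of $n$. The odd $n$ for which this sum is
odd are the odd squares, and they do not form an automatic set, by the gap theorem
in \cite{Cob}.

\section{Subgroup numbers for lifts of Hecke groups}
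\label{sec:lift}

Let $q\ge3$. The amalgamated subgroup $C_m$ is central in $\Ga_m(q)$, and the
quotient of $\Ga_m(q)$ by the subgroup of index $d$ in $C_m$ is $\Ga_d(q)$. Let
$t_{d,n}$ count the subgroups of index $dn$ in $\Ga_d(q)$ which meet $C_d$
trivially, and put $T_d(u)=\sum_{n\ge1}t_{d,n}u^n$. Sorting subgroups by their
intersection with $C_m$, we obtain
\begin{equation}\label{eq:ST}
S_{\Ga_m(q)}(z)=\sum_{d\mid m}T_d(z^d).
\end{equation}
Put $\ep=1$ if $d$ is odd and $\ep=0$ otherwise, and let
$$
g_d(y)=\sum_{j\mid q,\ \gcd(q/j,d)=1}y^{j-1}.
$$

\begin{lemma}\label{lem:Td}
There is a moment functional $E$, in the variables $u$ and $y$, for the operator
\begin{equation}\label{eq:Dd}
D=y-du^2\partial_y-\ep u-u^2g_d(y),
\end{equation}
such that $T_d(u)=E\big(yg_d(y)\big)$.
\end{lemma}

\begin{proof}
Let $H_d(u)$ be the series in which the coefficient of $u^n$ is $1/(dn)!$ times
the number of actions of $\Ga_d(q)$ on $dn$ points with $C_d$ acting freely. As in
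\eqref{eq:Dey}, we have $T_d=duH_d'/H_d$.

For any $k$, the transitive $C_{kd}$-sets on which $C_d$ acts freely are indexed by
the divisors $j$ of $k$ with $\gcd(k/j,d)=1$. The one indexed by $j$ has $j$ orbits
under $C_d$, and $jd$ automorphisms. Let $V(y)=\int_0^yg_d$, and write
$\coef{y^n}$ for coefficient extraction. The count leading to \eqref{eq:hn} gives
$$
H_d(u)=\sum_{n\ge0}\mu_nu^n\coef{y^n}e^{V(y)/d},\qquad
\mu_n=n!\,d^n\coef{x^n}e^{(\ep x+x^2/2)/d}.
$$
These numbers satisfy $\mu_{n+1}=\ep\mu_n+dn\mu_{n-1}$. Hence the linear map
defined by $\W(y^n)=\mu_nu^n$ satisfies
$$
\W\big((y-\ep u)F\big)=du^2\,\W(\partial_yF),\qquad
u\frac{d}{du}\W(F)=\W(y\,\partial_yF)
$$
for $F\in\mathbb Q[[y]]$. The two assertions follow for
$E(F)=\W(Fe^{V/d})/H_d$.
\end{proof}

For the rest of this section, $p=2$. For prime $q$, the parity of
$s_n(\Ga_m(q))$ is known from \cite{MuHecke,KMlift}. The point of the next lemma
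is its second assertion.

\begin{lemma}\label{lem:two}
Let $q$ be odd, and let $Y\in\F_2[[u]]$ be the solution of $Y=u^2g_d(Y)$. Then
\begin{equation}\label{eq:par}
T_d(u)=\ep\,Y/u+Y^2/u^2\quad\text{\em modulo }2.
\end{equation}
Furthermore, let $u$ be a positive power of a variable $v$, and let $\La$ be a
subring of $\Z((v))$ with $v\in\La$ and $Y\in\overline\La$. Then, for every $\ga$,
the series $T_d(u)$ agrees modulo $2^\ga$ with an element of $\La$.
\end{lemma}

\begin{proof}
We work modulo $2$, with such a ring $\La$; one may always take $\La=\Z((v))$.
Since $q$ is odd, $g_d$ is a polynomial in $y^2$. Put $P=y+u^2g_d(y)$. Then
$\partial_yP=1$ and $D=P+\ep u+\ep u^2\partial_y$, whence
$$
D^2=(P+\ep u)^2+\ep u^2\,(\partial_yP)=P^2.
$$
Write $P=(y-Y)B(y)$ with $B\in\F_2[u,Y][y]$. Then $B(Y)=1$ and $B=1$ modulo $u$.
The polynomial $a=B^2$ commutes with $D$. For all $F\in\overline\La[y]$, we have
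$$
a\,(y^2-Y^2)F=D^2F\in\D(\overline\La),\qquad
a\,\big(y+\ep u+u^2g_d(y)\big)=Da\in\D(\overline\La).
$$
By the first relation, we may replace $u^2g_d(y)$ by $u^2g_d(Y)=Y$ in the second.
Writing $F=F_0(y^2)+yF_1(y^2)$, we conclude that
$$
a\,(F-\la)\in\D(\overline\La),\qquad\text{where }
\la=F_0(Y^2)+(\ep u+Y)F_1(Y^2).
$$
As $\overline E(a)$ has constant term $1$, Lemma~\ref{lem:fac} now shows that
$\overline E(F)=\la$. The choice $F=yg_d(y)$ gives \eqref{eq:par}. The choice
$F=a$ gives $\overline E(a)=B(Y)^2=1$. Thus Lemma~\ref{lem:lift} applies, with $v$
in the role of $z$.
\end{proof}

\begin{theorem}\label{thm:lift}
Let $q=2^h+1$ be a Fermat prime, and let $f(z)$ be given by \eqref{eq:f} with
$Q=2^h$. Let $m\ge1$, and let $m'$ be the largest divisor of $m$ coprime to $2q$.
Then, for every $\ga$, there are $a_{e,j}(z)\in\Z[z,z^{-1}]$ such that
\begin{equation}\label{eq:lift}
S_{\Ga_m(q)}(z)=\sum_{e\mid m'}\sum_{j=0}^{q-2}a_{e,j}(z)\,f(z^e)^j
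\quad\text{\em modulo }2^\ga.
\end{equation}
If $m'=1$, then $S_{\Ga_m(q)}(z)$ agrees modulo $2^\ga$ with a polynomial in
$\Phi_h(z)$ of degree at most $(q-2)\ga$.
\end{theorem}

\begin{proof}
We treat the summands in \eqref{eq:ST} one by one. If $q\mid d$, then $g_d=y^Q$ and
$Y=0$. By Lemma~\ref{lem:two} with $v=u$ and $\La=\Z[u]$, the series $T_d$ is a
polynomial modulo $2^\ga$.

Otherwise, $d=2^ie$ with $e\mid m'$, and $g_d=1+y^Q$. Squaring \eqref{eq:f} shows
that
\begin{equation}\label{eq:Yf}
Y=(f(u)-1)^2=\sum_{n\ge1}u^{2(Q^n-1)/(Q-1)}\quad\text{modulo }2.
\end{equation}
Take $v=z^e$ and $u=v^{2^i}$. Then $f(u)=f(v)^{2^i}$ modulo $2$, so that
Lemma~\ref{lem:two} applies to $\La=\Z[v,v^{-1},f(v)]$. By \eqref{eq:f}, this ring
is spanned over $\Z[v,v^{-1}]$ by $1,f(v),\dots,f(v)^{Q-1}$. This proves
\eqref{eq:lift}. The last assertion follows from Proposition~\ref{prop:deg}.
\end{proof}

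The case $q=3$, $m=2$ is Conjecture~29 of \cite{KKM}. The case $m=1$ implies their
Conjecture~38, which asks for degree at most $(q-1)\ga-1$ when $\ga$ is a power of
$q-1$.

\begin{remarknu}\label{rem:Ga3}
The proof shows that $s_n(\Ga_3(3))\equiv s_n(PSL_2(\Z))\pmod{2^\ga}$ for all
sufficiently large $n$. This contradicts \cite[Remark~32]{KKM}, according to which
$S_{\Ga_3(3)}(z)$ is not a polynomial in $\Phi(z)$ modulo $16$. The test used there
fixes one solution modulo $8$ and changes its coefficients by multiples of $8$.
This does not exhaust the possibilities: for instance, $4(\Phi^2+\Phi+z)$ also
vanishes modulo $8$.

Our conclusion can be confirmed without Lemma~\ref{lem:lift}. For $q=d=3$, put
$t=u^3$ and $A(t)=E(y)/u$. The relations $E(Dy^n)=0$ for $n\le2$, together with
$u\frac{d}{du}E(y)=E(y)+\frac13\big(E(y^4)-E(y)E(y^3)\big)$, give
$tT_3=(1-t)A-1-3t$ and
$$
(1-t-3t^2)A-9t^3A'=1+2t+t(1-t)A^2.
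$$
Modulo $2$, the solution is $A=1$. The linearised operator
$\mathcal L=1+t+t^2+t^3\frac d{dt}$ satisfies $\mathcal L(\mathcal L+t^2)=1$ on
$\F_2[t]$. Hence each step of the lifting to higher powers of $2$ adds only a
polynomial.
\end{remarknu}

\section{Two non-examples}
\label{sec:non}

We show that the last assertion of Theorem~\ref{thm:lift} fails, already modulo
$2$, if either of its hypotheses is dropped. The special role of Fermat primes in
parity questions was discovered by M\"uller \cite{MuHecke}.

\begin{theorem}\label{thm:non}
{\em(i)} If $q\ge3$ is odd and not a Fermat prime, then there is no $h$ for which
$S_{\mathfrak H(q)}(z)$ is a polynomial in $\Phi_h(z)$ modulo $2$.

{\em(ii)} If $q=2^h+1$ is a Fermat prime and $m'>1$, then $S_{\Ga_m(q)}(z)$ is not a
polynomial in $\Phi_h(z)$ modulo $2$.
\end{theorem}

\begin{proof}
We work modulo $2$, with $Q=2^h$, $z=w^{Q-1}$ and $\varphi_e=\overline\Psi(w^e)$.
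Then $\varphi_e^Q+\varphi_e=w^e$. Every polynomial in $\Phi_h(z)$ lies in the field
$K=\F_2(\varphi_1)$. This field is stable under $w\frac d{dw}$, and this operator
maps a series in $z$ to its odd part.

(i) Suppose that $\overline S_{\mathfrak H(q)}\in K$. The series $Y$ of
Lemma~\ref{lem:two}, for $d=1$ and $u=z$, is even. By \eqref{eq:par}, the odd part
of $\overline S_{\mathfrak H(q)}$ is $Y/z$. Hence $Y$ is a non-constant rational
function of $\varphi_1$. Now $z^2=Y/g_1(Y)$ is a polynomial in $\varphi_1$, so it
has only one pole over $\overline\F_2$. Since $g_1(0)=1$, it follows that $g_1$ has
only one distinct root, that is, $g_1(y)=(1+y)^{q-1}$.

In particular, $g_1$ is palindromic. If $\ell$ is the least prime factor of $q$,
then $y^{\ell-1}$ occurs in $g_1$, and so does $y^{q-\ell}$. Thus $q-\ell+1$
divides $q$, which forces $\ell=q$. Then $1+y^{q-1}=(1+y)^{q-1}$, and $q-1$ is a
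power of $2$.

(ii) The Galois group of $\F_Q(w)(\varphi_e:e\mid m')$ over $\F_Q(w)$ acts by
translations $\varphi_e\mapsto\varphi_e+c_e$ with $c_e\in\F_Q$. We claim that all
tuples $(c_e)$ occur. Otherwise, there are $b_e\in\F_Q$, not all zero, such that
$\sum_e\operatorname{Tr}_{\F_Q/\F_2}(b_ec_e)$ vanishes on the group. Then
$\psi=\sum_e\sum_{i=0}^{h-1}(b_e\varphi_e)^{2^i}$ lies in $\F_Q(w)$ and satisfies
$\psi^2+\psi=\sum_eb_ew^e$. This is impossible, as the right-hand side has a pole
of odd order at infinity.

By \eqref{eq:ST}, \eqref{eq:par} and \eqref{eq:Yf}, the odd part of
$\overline S_{\Ga_m(q)}$ is
$$
\sum_{e\mid m'}z^{-e}\big(w^{-2e}\varphi_e^2+1\big).
$$
It is moved by the automorphism which adds $1$ to $\varphi_{m'}$ and fixes the
other $\varphi_e$. So it does not lie in $K$.
\end{proof}

\section{The optimal degree for the modular group}
\label{sec:PSL}

For $q=3$, the series $f(z)$ is $C(z)$, and the bound in Theorem~\ref{thm:lift}
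is attained for every $\ga$.

\begin{theorem}\label{thm:sharp}
Let $\Ga=\Ga_m(3)$, where $m$ has no prime factor other than $2$ and $3$; for
example, $\Ga=PSL_2(\Z)$ or $\Ga=SL_2(\Z)$. Then the least degree of a polynomial
in $\Phi(z)$ which agrees with $S_\Ga(z)$ modulo $2^\ga$ is $\ga$. The number of
$n\le X$ with $2^\ga\nmid s_n(\Ga)$ has order of magnitude $(\log X)^\ga$.
\end{theorem}

\begin{proof}
A polynomial of degree $d$ in $\Phi(z)$ has $O(k^d)$ non-zero coefficients with
exponent below $2^k$. In view of Theorem~\ref{thm:lift}, it therefore suffices to
find, for large $k$, at least $ck^\ga$ integers $n\le2^k$ with
$2^\ga\nmid s_n(\Ga)$, where $c>0$ does not depend on $k$.

By \eqref{eq:lift}, we have $S_\Ga(z)=a(z)+b(z)C(z)$ modulo $2^\ga$, with Laurent
polynomials $a(z)$ and $b(z)=\sum_{|j|\le J}b_jz^j$. By \eqref{eq:ST},
\eqref{eq:par} and \eqref{eq:Yf}, the odd part of $\overline S_\Ga$ is
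$\sum_{n\ge1}z^{2^{n+1}-3}$, which is not a Laurent polynomial. Hence some
coefficient $b_{j_0}$ is odd.

Let $s(M)$ be the binary digit sum of $M$. Legendre's formula gives
$v_2(\Cat_{M-1})=s(M)-1$. Fix $\ell$ with $2^\ell>8J$, and let $M$ be a multiple of
$2^\ell$ with $s(M)=\ga$. We have $s(M+i)>\ga$ whenever $0<|i|\le2J$. For $i>0$,
this is clear. For $i<0$, the lowest digit $1$ of $M$ is replaced by at least two
digits $1$. Consequently,
$$
\coef{z^{M-1+j_0}}b(z)C(z)\equiv b_{j_0}\Cat_{M-1}\equiv2^{\ga-1}
\pmod{2^\ga}.
$$
There are $\binom{k-1-\ell}{\ga}$ such $M$ below $2^{k-1}$, and $a(z)$ affects only
finitely many coefficients.
\end{proof}

\section{A variation: Hecke groups and arbitrary primes}
\label{sec:odd}

The computation of $D^2$ in Lemma~\ref{lem:two} has an analogue for every prime.
It makes Theorem~\ref{thm:main} explicit for all Hecke groups.

\begin{theorem}\label{thm:odd}
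Let $q\ge3$, and let $p$ be a prime. Put $\eta=0$ if $p=2$, and $\eta=1$ otherwise.
Let $Y\in\Z[[z]]$ be the solution of
$$
Y=\eta z+z^2\sum_{j\mid q,\ pj\nmid q}Y^{j-1}.
$$
Then there is a normalised polynomial $\Delta$ such that, for every $\ga$, the
series $S_{\mathfrak H(q)}(z)$ agrees modulo $p^\ga$ with a polynomial in $Y(z)$ of
degree at most $q-2$ with coefficients in $\Z[z,1/\Delta]$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:Td} with $d=1$ and $u=z$. Thus $D=A-z^2\partial_y$, where
$A=y-z-z^2g_1(y)$. Modulo $p$, Jacobson's formula \cite[Ch.~V, \S7]{Jac} gives
$$
D^p=A^p+z^{2p-2}\,(\partial_y^{p-1}A).
$$
By Wilson's theorem, $\partial_y^{p-1}y^{j-1}$ equals $-y^{j-p}$ if $p\mid j$, and
it vanishes otherwise. Hence
$\partial_y^{p-1}A=1-\eta+z^2\big(\sum_{pj\mid q}y^{j-1}\big)^p$, and
$$
D^p=P(z,y)^p=P(z^p,y^p),\qquad\text{where }
P(z,y)=y-\eta z-z^2\sum_{j\mid q,\ pj\nmid q}y^{j-1}.
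$$
Since $\overline E(D^p1)=0$, Lemma~\ref{lem:fac} shows that $\xi=\overline E(y^p)$
satisfies $P(z^p,\xi)=0$. This equation has only one power series solution, so
\begin{equation}\label{eq:xi}
\xi=\overline Y(z^p)=\overline Y(z)^p.
\end{equation}
Thus $L\subseteq\F_p(z,\overline Y)$. As $P$ has degree $q-1$ in $y$, the assertion
follows from Theorem~\ref{thm:method}.
\end{proof}

\begin{corollary}
The congruences \eqref{eq:PSL} hold. The sequence
$\big(s_n(PSL_2(\Z))\big)_{n\ge1}$ is not ultimately periodic modulo any prime.
\end{corollary}

\begin{proof}
Let $q=3$. For $p=2$, the congruence is a case of Theorem~\ref{thm:lift}. For
$p=3$, we have $Y=z+z^2Y^2$, that is, $Y=zC(z^3)$. Hence
$L\subseteq\F_3(z,\overline C)$, and we apply Theorem~\ref{thm:method} to $C(z)$.
For $p\ge5$, we have $Y=z+z^2+z^2Y^2$, and we apply that theorem to
$1-2z^2Y=\sqrt{1-4z^3-4z^4}$.

Now put $m_n=E(y^n)$ and $S=S_{PSL_2(\Z)}(z)=m_1+m_3$. The relations $E(Dy^n)=0$
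read
$$
m_{n+1}=(z+z^2)m_n+nz^2m_{n-1}+z^2m_{n+2}.
$$
The cases $n=0$ and $n=1$ give
\begin{equation}\label{eq:m1}
(1-z^3)m_1=z+z^2+z^4+z^4S.
\end{equation}
If $\overline S$ were rational, then all the $\overline m_n$ would be rational, and
so would $\overline Y$, by \eqref{eq:xi}. For $p=2$, this contradicts
\eqref{eq:Yf}. For odd $p$, the discriminant of the quadratic equation for
$\overline Y$ is $(1-z)^3$ if $p=3$, and $1-4z^3-4z^4$ if $p\ge5$. Neither is a
square in $\F_p(z)$.
\end{proof}

For example, if $p=3$, then \eqref{eq:xi} says that $m_3=z^3C(z^9)$ modulo $3$.
Substitution of $m_1=S-m_3$ in \eqref{eq:m1} yields
$$
\sum_{n\ge1}s_n(PSL_2(\Z))\,z^n
=\frac{z+z^2+z^4+z^3(1-z^3)\,C(z^9)}{1-z^3-z^4}\quad\text{modulo }3.
$$

\end{document}
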